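# Local connectivity of boundaries of tame basins of Newton maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for Newton's method of an arbitrary entire function, every immediate root basin which is tame at infinity has a locally connected boundary. The boundary is a Jordan curve exactly when the map has degree two on the basin. Nothing is assumed about the singular values or their orbits. For Newton maps, this removes both post-singular hypotheses from a theorem of Barański, Fagella, Jarque and Karpińska, and it contains the theorem of Wang, Yin and Zeng on Newton maps of polynomials. The proof does not need a global puzzle. It combines a fixed point count, which shows that the poles on the boundary are accessible from outside, with capacity bounds for pullbacks under non-proper maps.

## 1. Introduction

We study the iteration of a meromorphic map $f\colon\mathbb C\to\widehat{\mathbb C}$, rational or transcendental. An *invariant attracting basin* is a Fatou component $U$ containing an attracting (possibly superattracting) fixed point. If $U$ is simply connected, the dynamics on $U$ has a model in the unit disc. By Carathéodory's theorem, this model also describes the boundary precisely when the boundary of $U$ in $\widehat{\mathbb C}$ is locally connected.

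There are two main ways of proving local connectivity. The first constructs an expanding metric, and requires control of the singular orbits. The second uses Yoccoz puzzles. It tolerates recurrent critical points, but depends on the global combinatorics of the map. In this way Roesch and Yin [RY] proved that bounded attracting and parabolic basins of polynomials are Jordan domains. Puzzles also exist for the *Newton map* $N_g(z)=z-g(z)/g'(z)$ of a polynomial $g$. Following the work of Roesch [Ro] in degree three, Wang, Yin and Zeng [WYZ] showed that all immediate root basins of such maps have locally connected boundaries. See also Drach and Schleicher [DS].

Most of the transcendental theory relies on the first method; see [BFR, ARS] for entire maps. Results of Yoccoz type were recently obtained by Drach and Dudko [DD], for classes of entire maps with bounded post-singular set and no asymptotic values. They do not apply to root basins, which are always unbounded [MS].

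The main result on unbounded basins is due to Barański, Fagella, Jarque and Karpińska [BFJK2, Theorem A]. It gives local connectivity under three hypotheses:

1. In $\overline U$, the closure of the post-asymptotic set and the accumulation set of the post-critical set are confined to a compact subset of $U$ and finitely many parabolic points.
2. The local degrees of the iterates are bounded over each post-critical point of $\overline U$ outside a compact subset of $U$.
3. Near infinity, $\overline U$ lies in finitely many repelling petals.

Newton maps are its principal application; see also [AC]. In this paper we show that for Newton maps the first two hypotheses are unnecessary. The third is needed only in the following weaker form, which involves no asymptotic estimates (see Proposition 3.2).

**Definition 1.1.** A *repelling strip* is a closed set $\Sigma\subset\mathbb C$ with a conformal map $\zeta$, defined near $\Sigma$, which takes $\Sigma$ onto a half-strip $\{\operatorname{Re}\zeta\ge0,\ |\operatorname{Im}\zeta|\le a\}$ and satisfies
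$$f(z)\in\Sigma,\qquad \zeta(f(z))=\zeta(z)-1\qquad\text{for } z\in\Sigma,\ \operatorname{Re}\zeta(z)\ge1 .$$
A basin $U\subset\mathbb C$ is *tame at infinity* if, outside a compact set, $\overline U$ is covered by the interiors of finitely many pairwise disjoint repelling strips.

**Theorem A.** *Let $f\colon\mathbb C\to\widehat{\mathbb C}$ be a meromorphic map whose fixed points in $\mathbb C$ are all attracting. Let $U$ be a simply connected invariant attracting basin which is tame at infinity. Then:*

*(a) the boundary of $U$ in $\widehat{\mathbb C}$ is locally connected;*

*(b) each of its cut points is $\infty$ or an iterated preimage of $\infty$;*

*(c) it is a Jordan curve if and only if $\deg f|_U=2$.*

The finite fixed points of $N_g$ are the zeros of $g$. They are attracting, and their immediate basins are simply connected [MS, Theorem 2.7]. Hence we obtain the following.

**Corollary A′.** *For every entire function $g$, each immediate root basin of $N_g$ which is tame at infinity has a locally connected boundary in $\widehat{\mathbb C}$.*

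Thus the hypotheses allow recurrent critical points and asymptotic values on the boundary, and they allow a dense post-singular set.

**Remark 1.2.** Neither tameness nor the condition on fixed points can be omitted. The Newton map of $e^z-1$ is entire, so its unbounded root basins have non-locally connected boundaries [BW]. Next, take a polynomial with a connected Julia set, a Cremer point and a finite attracting cycle. A Möbius conjugation makes its basin of infinity bounded, hence tame, but the boundary is not locally connected [Mi, §18].

The proof has to overcome two difficulties. The first is to separate the impressions of different prime ends. For polynomial $g$ this is done with a graph passing through the basins of the other roots, whereas an entire function may have no other roots. We show instead that all poles enclosed by $\overline U$ lie on $\partial U$ and can be joined to infinity outside $\overline U$ (Proposition 4.1). Fixed point arguments for Newton maps go back to [Sh, RS, BFJK1]. Our count is a holomorphic counterpart of the relation between index and variation in plane continuum theory [BFMOT].

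The second difficulty is that the pullback of a neighbourhood of an impression may be unbounded and of infinite degree. It is handled by the following tool.

**Theorem B.** *Let $V$ be a finite union of Jordan domains $V_j\subset\mathbb C$ with disjoint closures, and let $f$ be holomorphic and non-constant near each $\overline{V_j}$. Let $X$ be a non-degenerate continuum whose forward images all lie in a compact subset of $V$. Define $\omega_k$ by $f^k(X)\subset V_{\omega_k}$. If $(\omega_k)$ is not eventually periodic, then $X$ has a neighbourhood whose forward images all lie in $V$.*

For proper maps with nested domains, this is the shrinking of non-periodic puzzle nests, proved by Kozlovski and van Strien [KvS] and by Qiu and Yin [QY]. We follow them in using the Covering Lemma of Kahn and Lyubich [KL1] and the inductive scheme of [KL2]. We replace the enhanced nest of [KSS] by a sequence of return words, a standard notion of symbolic dynamics. We compensate for the lack of properness by truncating the pieces a little more at each level.

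Finally, we verify tameness in two families.

**Theorem C.** *All immediate root basins of $N_g$ are tame at infinity, and so have locally connected boundaries, in the following cases:*

*(a) $g=pe^q$ for polynomials $p,q$, and $\deg N_g\ge2$;*

*(b) $g$ is a complex trigonometric polynomial of degree $n$ whose coefficients are sufficiently close to those of a given $\sum_{k=1}^n a_k\sin kz$ with $a_k\ge0$ and $a_n>0$.*

For constant $q$, part (a) and Theorem A recover the main theorem of [WYZ].

Section 2 collects the capacity estimates. Section 3 describes the basin near infinity, Section 4 treats the poles, and Section 5 separates the impressions. Theorems B, A and C are proved in Sections 6, 7 and 8, respectively.

## 2. Preliminaries

### 2.1. Notation

Closures and boundaries are taken in $\mathbb C$ unless stated otherwise. We write $\mathbb T=\mathbb R/\mathbb Z$, and $\mathcal E(u)=\int|\nabla u|^2$ for the Dirichlet energy. For a sequence $\omega$ we put $\omega[a,b]=\omega_a\cdots\omega_b$. The length of a word $w$ is $|w|$.

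### 2.2. Capacity

For a subset $A$ of a domain $T$, let $\operatorname{cap}(A,T)$ be the infimum of $\mathcal E(u)$ over all *test functions*. These are the Lipschitz functions $0\le u\le1$ with compact support in $T$ and $u=1$ on $A$. If $A$ is a continuum, $T$ is a disc and $T\setminus A$ is an annulus, the capacity is the reciprocal of its modulus.

Averaging test functions shows that for nested domains $T_0\supset\dots\supset T_M$,
$$\operatorname{cap}(T_M,T_0)\le\frac1M\max_{0\le j<M}\operatorname{cap}(T_{j+1},T_j).\tag{2.1}$$
The next lemma is a standard consequence of Teichmüller's modulus estimate.

**Lemma 2.1.** *Given $C,\delta>0$, there is $\delta'>0$ with the following property. Let $X$ be a continuum in a simply connected domain $T$, with $\operatorname{cap}(X,T)\le C$. If $X$ and $\widehat{\mathbb C}\setminus T$ have spherical diameters at least $\delta$, then $T$ contains the spherical $\delta'$-neighbourhood of $X$.*

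**Covering Lemma** [KL1]. *Let $F\colon\Delta\to\Delta'$ be a proper holomorphic map of degree at most $D$ between conformal discs. Let $B\subset B'\subset\Delta'$, where $B$ is a continuum and $B'$ is a simply connected domain. Let $A\subset A'$ be components of $F^{-1}(B)$ and $F^{-1}(B')$, with $\deg F|_{A'}\le d_0$. Then for $0<\eta\le1$,*
$$\operatorname{cap}(A,\Delta)\le\max\{C(\eta,D),\ \eta\operatorname{cap}(B,B'),\ 2d_0^2\eta^{-1}\operatorname{cap}(B,\Delta')\}.$$

In [KL1] this is stated for Jordan discs, in terms of moduli. To obtain the form above, fill in and slightly enlarge $B$, and exhaust $B'$ and $\Delta'$ by Jordan discs.

### 2.3. Chains

Let $f$ be holomorphic on an open set $O$. We call $f$ *finitely sheeted* on $O$ if there are an integer $D$ and a finite set $S$ such that:

- $f$ is at most $D$-to-one on $O\setminus f^{-1}(S)$;
- $f$ is injective on every domain in $O$ which it maps into a simply connected domain disjoint from $S$.

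A *chain* is a sequence of simply connected domains $T_0,\dots,T_n\subset O$ with $f(T_k)\subset T_{k+1}$. Its *multiplicity* is the largest number of its terms having a common point.

A *cut-off* for step $k<n$ is a Lipschitz function $\chi_k\colon\mathbb C\to[0,1]$ of finite energy such that
$$\{z\in T_k:\chi_k(z)\ge\varepsilon,\ f(z)\in Q\}$$
is compact for every $\varepsilon>0$ and every compact $Q\subset T_{k+1}$. The *cost* of a chain with cut-offs is the sum of the energies of the distinct functions among the $\chi_k$. A set $A\subset T_0$ is *protected* if $\chi_k=1$ on $f^k(A)$ for all $k<n$.

**Lemma 2.2.** *Let $f$ be finitely sheeted. For a chain of multiplicity at most $m$ and cost $E$, and a protected set $A$,*
$$\operatorname{cap}(A,T_0)\le D^{m|S|}\big(\operatorname{cap}(f^n(A),T_n)+mE\big).$$

*Proof.* At most $m|S|$ terms meet $S$. Hence every iterate of $f$ along the chain is at most $D^{m|S|}$-to-one outside a discrete set. Given a test function $v$ for $(f^n(A),T_n)$, put
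$$u=\min\{v\circ f^n,\ \chi_0,\ \chi_1\circ f,\dots,\chi_{n-1}\circ f^{n-1}\}\quad\text{on }T_0.$$
Then $u=1$ on $A$, and by induction along the chain the sets $\{u\ge\varepsilon\}$ are compact. So $(u-\varepsilon)_+/(1-\varepsilon)$ is a test function. Finally,
$$\mathcal E(u)\le D^{m|S|}\Big(\mathcal E(v)+\sum_k\int_{T_k}|\nabla\chi_k|^2\Big),$$
and the sum is at most $mE$. ∎

The next lemma embeds a chain in a sequence of proper maps.

**Lemma 2.3.** *Let $f$ and $V$ be as in Theorem B. Then $f$ is finitely sheeted on $V$, and $D,S$ can be chosen so that the following holds. For every chain there are conformal discs $\widetilde T_k\supset T_k$, with $\widetilde T_n=T_n$, and proper holomorphic maps $\widetilde T_k\to\widetilde T_{k+1}$ extending $f|_{T_k}$. These maps have degree at most $D$, and their critical values lie in $S\cap T_{k+1}$. With the notation of Lemma 2.2,*
$$\operatorname{cap}(A,T_0)\le\operatorname{cap}(A,\widetilde T_0)+D^{m|S|}mE.$$

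The discs $\widetilde T_k$ are abstract Riemann surfaces.

*Proof.* A function holomorphic near a closed Jordan domain can be written on the domain as $p\circ h$, with $p$ a polynomial and $h$ univalent [Ri, Theorem 3.1]. Apply this on each $V_j$. Let $D$ be the largest degree of the resulting polynomials and $S$ the set of their critical values. This gives the first claim.

Suppose $\widetilde T_{k+1}$ is constructed, and $f=p\circ h$ on $T_k$. The component of $p^{-1}(T_{k+1})$ containing $h(T_k)$ is a disc, which covers $T_{k+1}$ with branching only over $S'=S\cap T_{k+1}$. The inclusion $T_{k+1}\setminus S'\subset\widetilde T_{k+1}\setminus S'$ induces an isomorphism of fundamental groups. Hence the covering extends over $\widetilde T_{k+1}$ with no new branching. Its total space $\widetilde T_k$ is a disc by the Riemann–Hurwitz formula, and we identify $T_k$ with $h(T_k)$.

The inequality follows as in Lemma 2.2, with a test function for $(A,\widetilde T_0)$ in place of $v\circ f^n$. ∎

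Multiplicities will be estimated as follows. Suppose $T_k\subset O_{\omega_k}$, where the sets $O_j$ are pairwise disjoint. If $T_k$ meets $T_{k'}$ with $k<k'$, then $\omega[k',n]$ is a prefix of $\omega[k,n]$. Therefore:
$$\text{if a suffix of }\omega[k',n]\text{ occurs only once in }\omega[k,n],\text{ then }T_k\cap T_{k'}=\emptyset.\tag{2.2}$$

## 3. Repelling strips at infinity

In this section $U$ is an invariant attracting basin, and $K=\overline U$.

### 3.1. Strips and petals

The *sides* of a repelling strip are the curves $\operatorname{Im}\zeta=\pm a$. Its *far parts* are the sets $\{\operatorname{Re}\zeta\ge t\}$ with $t$ large. They are again repelling strips, and they tend to $\infty$ as $t\to\infty$.

**Lemma 3.1.** *Let $\Sigma$ be a repelling strip whose sides miss $K$. Let $F\subset\Sigma\setminus K$ be a closed set such that $f$ maps the far part of $F$ into $F$, and the components of $\operatorname{int}\Sigma\setminus F$ are simply connected. Then, up to a compact set, $K\cap\Sigma$ is covered by the interiors of finitely many disjoint repelling strips in $\Sigma\setminus F$.*

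*Proof.* Consider the closed annulus $\mathcal A=\Sigma/f$. By forward invariance, the projections of $K\cap\{\operatorname{Re}\zeta\ge n\}$ and $F\cap\{\operatorname{Re}\zeta\ge n\}$ are compact for large $n$. They decrease to disjoint compact sets $K_\infty$ and $F_\infty$.

Take a Jordan curve in the lift of $\operatorname{int}\mathcal A\setminus F_\infty$. When translated far to the right it misses $F$, and so does its interior. Thus each component of $\operatorname{int}\mathcal A\setminus F_\infty$ is a disc or an essential annulus.

Far points of $U\cap\Sigma$ are joined to $\{\operatorname{Re}\zeta=0\}$ by paths in $U\cap\Sigma$. Taking limits of translates, we see that each point of the lift of $K_\infty$ lies on arbitrarily large continua in this lift. Hence $K_\infty$ meets only annular components, and finitely many of them. In each, choose a closed round subannulus containing that part of $K_\infty$ in its interior. Far parts of the lifts of these subannuli are the required strips. ∎

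In [BFJK2, Definitions 1.1 and 4.1], tameness requires that $K$ be covered, outside a disc, by finitely many *repelling petals* $P_i$ with $U\cap f(P_i)\cap P_j=\emptyset$ for $i\ne j$. We use only the following properties of a petal. It is a simply connected domain on which $f$ is univalent, and $\overline{P_i}\subset f(P_i)$. The inverse $G_i$ extends continuously to $\overline{f(P_i)}$, and $\bigcap_nG_i^n(P_i)=\emptyset$. Finally, $G_i^n\to\infty$ [BFJK2, Proposition 4.3].

**Proposition 3.2.** *A basin which is tame in the sense of [BFJK2] is tame in the sense of Definition 1.1.*

*Proof.* The orbit of a point of $K\cap P_i$ leaves $P_i$ after finitely many steps. It then lies in no petal, so it lies in the disc. Hence $K\cap P_i\subset\bigcup_{n\ge0}G_i^n(Q_i)$ for a compact set $Q_i\subset f(P_i)$.

The quotient $f(P_i)/G_i$ is a doubly connected Riemann surface [Co]. Take a closed round annulus in it containing the projection of $Q_i$ in its interior. It lifts to a repelling strip $\Sigma_i\subset P_i$ whose sides miss $K$. These strips cover $K$ near infinity, and their pairwise intersections miss $K$. To make them disjoint, apply Lemma 3.1 to each $\Sigma_i$ with $F=\Sigma_i\cap\bigcup_{j\ne i}\Sigma_j$. ∎

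### 3.2. Gaps and holes

Until the end of Section 5 we assume the hypotheses of Theorem A. Let $\xi$ be the fixed point in $U$. Fix strips as in Definition 1.1, with sides missing $K$, and discard those in which $K$ is bounded. Since $f\to\infty$ at infinity in the strips, the convention $f(\infty)=\infty$ makes $f$ a continuous self-map of $K^*=K\cup\{\infty\}$.

**Lemma 3.3.** *Let $U'$ be an invariant attracting basin contained in the union of the strips and a compact set. Then $f\colon U'\to U'$ is proper, and there is a curve $\gamma\colon[0,\infty)\to U'$ tending to $\infty$ with $f(\gamma(t+1))=\gamma(t)$.*

*Proof.* Properness follows since $f\to\infty$ in the strips. In $U'$, join a point to one of its preimages by an arc avoiding the fixed point and the critical orbits of $f|_{U'}$. Concatenate successive lifts of this arc to obtain $\gamma$. The lifts have bounded hyperbolic diameters in $U'$ and leave every compact subset, so their spherical diameters tend to zero. A finite accumulation point of $\gamma$ would therefore be a fixed point in $\partial U'$, and there is none. ∎

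In particular, $d=\deg f|_U$ satisfies $2\le d<\infty$, and there is at least one strip.

Label the strips $\Sigma_1,\dots,\Sigma_r$ in their cyclic order at infinity. Join the facing sides of $\Sigma_i$ and $\Sigma_{i+1}$ by an analytic arc near infinity which avoids the poles. It cuts off a closed region $E_i$ between these strips, disjoint from $K$, which we call a *gap*. If $r=1$, the gap lies between the two sides of $\Sigma_1$. The component $H_i$ of $\mathbb C\setminus K$ containing $E_i$ is called a *hole*. It is simply connected, because $K^*$ is connected. Put
$$N=\mathbb C\setminus\bigcup_iE_i,\qquad \widehat K=\mathbb C\setminus\bigcup_iH_i .$$
Then $K\subset\widehat K\subset N$. The set $\overline N$ lies in the union of the strips and a compact set, so it contains finitely many poles, critical points and fixed points.

A Jordan curve through $\infty$ which leaves along one gap and returns along another separates the far parts of two strips. It must therefore meet $U$. Consequently:
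$$\text{the holes are distinct, and no point of }K\text{ is accessible from two of them.}\tag{3.1}$$

**Lemma 3.4.** *The strips can be chosen so that $\xi$ is the only fixed point in $\widehat K$.*

*Proof.* Suppose $\xi'\ne\xi$ is a fixed point in $\widehat K$. Its immediate basin misses $K$, so it lies in $\widehat K$. By Lemma 3.3, it contains an invariant curve tending to infinity within a strip. Apply Lemma 3.1 with $F$ a tail of this curve. For the new strips the curve ends in a gap, so $\xi'$ lies in a hole, and the old holes remain holes. The procedure stops after finitely many steps. ∎

We fix such a choice.

## 4. Accessibility of poles

Let $p$ be a pole of order $m_p$. A sufficiently far tail of $E_i$ has $m_p$ univalent preimages near $p$, which we call the *lifts of $E_i$ at $p$*. Each of them tends to $p$, and misses $K$ because $f(K)\subset K^*$.

**Proposition 4.1.** *For every pole $p\in\widehat K$ there is an index $i(p)$ such that all $m_p$ lifts of $E_{i(p)}$ at $p$ lie in $H_{i(p)}$. In particular, $p\in\partial U$ and $p$ is accessible from $H_{i(p)}$.*

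The idea is to deform the equation $f(z)=z$ into $f(z)=\tau_s(z)$, where $\tau_s$ is a holomorphic semiflow pushing each hole to infinity.

*Proof.* Let $m=\sum m_p$, summed over the poles in $\widehat K$.

*Step 1: the semiflow.* Fix a large $t$. Let $\sigma_i$ be the segment $\{\operatorname{Re}\zeta=t\}$ in $\Sigma_i$, and let $\Lambda_i$ be the boundary of $\{\operatorname{Re}\zeta\ge t\}\subset\Sigma_i$. Then $f(\sigma_i)$ and $\xi$ lie in the same component of $\mathbb C\setminus\Lambda_i$.

The basin $U$ crosses $\sigma_i$. Hence the two unbounded components of $\Lambda_i\setminus K$ start at distinct points of $\sigma_i\cap K$, and they are cross-cuts of the adjacent holes. Each $H_i$ receives two such cross-cuts. Let $H_i^0$ be the part of $H_i$ between them, which contains $\operatorname{int}E_i$.

Map $H_i^0$ conformally onto $\{x+iy:0<x<1,\ y>0\}$, so that the cross-cuts correspond to the vertical sides and the end of $E_i$ corresponds to $\infty$. We call $y$ the *height*. Let $\tau_s$ be the translation which adds $s\ge0$ to the height. As $s\to\infty$, the points $\tau_s(z)$ tend to $\infty$ within $E_i$, uniformly in $z$. As $y\to0$, points of height $y$ tend to $K^*$ within $N$, and so their images under $f$ also tend to $K^*$.

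For $t$ large, every pole and fixed point outside $\widehat K$ lies in some $H_i^0$. Indeed, only finitely many of them lie in $\overline N$, and each of these is joined to a gap by a compact path in its hole. Choose $\eta>0$ so small that the points of height at most $\eta$ lie in $N$ and include no pole or fixed point. We also require that those on the cross-cuts lie on the segments $\sigma_j$. Put
$$C_i=\{z\in H_i^0: y<\eta\}.$$

*Step 2: the contour.* Let $\Gamma(y)$ be the closed curve formed by the arcs of height $y$ and the subarcs of the $\Lambda_i$ joining their endpoints. For large $y$ it is a Jordan curve surrounding any given point of $\bigcup H_i^0$, and also the poles and the fixed point in $\widehat K$. We orient it positively. The difference $\Gamma(y)-\Gamma(\eta)$ bounds the rectangles between heights $\eta$ and $y$.

Hence $\Gamma(\eta)$ winds once around each pole and fixed point in $\widehat K$, and zero times around all the others. By Lemma 3.4 and the argument principle, the winding number of $f(z)-z$ around $0$ along $\Gamma(\eta)$ equals $1-m$.

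*Step 3: the deformation.* For $y\le\eta$, extend $\tau_s$ to a map $h_s\colon\Gamma(y)\to\Gamma(y+s)$ which sends subarcs of each $\Lambda_i$ to subarcs of $\Lambda_i$. We take it continuous in $s$, with $h_0=\mathrm{id}$. The function $f-h_s$ has no zeros on these subarcs, since $f(\sigma_i)\cap\Lambda_i=\emptyset$. When it has no zeros on $\Gamma(y)$, let $w(y,s)$ be its winding number. This does not depend on the extension.

For $s>0$, let $\nu(s)$ be the number of zeros of $f-\tau_s$ in $\bigcup C_i$, counted with multiplicity. Suppose $s$ ranges over a compact interval in $(0,\infty)$. Then $\tau_s(C_i)$ stays in a compact subset of $H_i$, whereas $f$ tends to $K^*$ as the height tends to zero. So for some small $y$ there are no zeros of height at most $y$, and $w(y,s)$ is constant on the interval. The argument principle gives $w(\eta,s)-\nu(s)=w(y,s)$. Thus $w(\eta,s)-\nu(s)$ takes the same value for all $s>0$ for which it is defined.

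For small $s$ we have $w(\eta,s)=1-m$ by Step 2. For large $s$ we have $w(\eta,s)=1$. To see this, deform $f|_{\Gamma(\eta)}$ to the constant $\xi$ within $\mathbb C$, keeping the image of the part on $\sigma_i$ in $\mathbb C\setminus\Lambda_i$. This homotopy has bounded image, so for large $s$ it never coincides with $h_s$. The function $\xi-h_s$ has winding number one.

Since $\nu\ge0$, we conclude that
$$\nu(s)\ge m\quad\text{for large }s.\tag{4.1}$$

*Step 4: locating the zeros.* Let $s$ be large, and let $z\in C_i$ satisfy $f(z)=\tau_s(z)$. Then $f(z)$ is far out in $E_i$. Far interior points of a strip are mapped into the interior of that strip, so $z$ lies in a fixed bounded set. Hence $z$ is close to a pole $p\in\widehat K$, and lies in a lift $E'$ of $E_i$ at $p$.

We may take the tail so far out that $E'$ misses $\Gamma(\eta)$. Then $E'\subset C_i$. The zeros in $E'$ are fixed points of $(f|_{E'})^{-1}\circ\tau_s$, which is a non-surjective holomorphic self-map of the disc $C_i$. By the Schwarz lemma, there is at most one such zero, and it is simple. Therefore
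$$\nu(s)\le\sum_{p\in\widehat K}\ \sum_i\#\{\text{lifts of }E_i\text{ at }p\text{ lying in }H_i\}.$$
By (3.1), at most one index $i$ contributes for each $p$, so the inner sum is at most $m_p$. By (4.1), it equals $m_p$ for every $p$. ∎

## 5. Separation of impressions

### 5.1. Rays and sectors

Let $U_0\subset U$ be a closed hyperbolic disc centred at $\xi$ which contains the critical values of $f|_U$ in its interior. Then $f(U_0)\subset\operatorname{int}U_0$. Parametrizing a fundamental annulus and lifting, we obtain a homeomorphism
$$\psi\colon\mathbb T\times(0,1]\to U\setminus\operatorname{int}U_0,\qquad f(\psi(\theta,y))=\psi(d\theta,dy)\quad\text{for }y\le1/d.$$
The *ray* $R(\theta)$ is $\psi(\{\theta\}\times(0,1])$. The *impression* $X(\theta)\subset\widehat{\mathbb C}$ is the set of limit points of $\psi$ at $(\theta,0)$. It is a continuum in the boundary of $U$, and $f(X(\theta))\subset X(d\theta)$.

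Angles are called fixed, periodic and so on with respect to $\theta\mapsto d\theta$. Let $\Theta$ be the finite set of angles whose image is fixed. The arcs of $\mathbb T\setminus\Theta$ form a Markov partition. Two angles whose itineraries agree for $k$ steps are within $d^{-k}$ of each other.

Fixed rays tend to $\infty$, as in Lemma 3.3. The other rays with angles in $\Theta$ land at poles. Indeed, their limit sets are connected and mapped to $\infty$, and they cannot tend to $\infty$ since $f$ is injective on the far parts of the strips.

By Proposition 4.1, each pole $p\in N$ can be joined to infinity by an arc $c_p$ which, apart from $p$, lies in a hole and ends in the interior of its gap. We take these arcs disjoint. If $p\in K$, we let $c_p$ start within a lift of $E_{i(p)}$. Define
$$O=N\setminus\Big(U_0\cup\bigcup_{\theta\in\Theta}R(\theta)\cup\bigcup_pc_p\Big).$$
This set is open and contains no poles. Its complement in $\widehat{\mathbb C}$ is connected, so its components are simply connected. The only points of $\partial U$ outside $O$ are poles.

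Any two rays with angles in $\Theta$ extend, through $U_0$ and along the arcs $c_p$, to a Jordan curve meeting $U$ in a single cross-cut. Hence the *sectors* $\psi(I\times(0,1))$, where $I$ runs over the arcs of $\mathbb T\setminus\Theta$, lie in distinct components of $O$. For $\theta\notin\Theta$, let $O(\theta)$ be the component containing the sector of $\theta$.

### 5.2. Disjointness of impressions

**Proposition 5.1.**

*(a) If $\infty\in X(\theta)$, then $\theta$ is fixed. If $\theta\notin\Theta$, then $X(\theta)\subset O(\theta)$.*

*(b) If $\theta$ is not eventually fixed, then $X(\theta)\cap X(\eta)=\emptyset$ for all $\eta\ne\theta$.*

*(c) If $\theta$ is fixed and $\eta$ is not, then $X(\theta)\cap X(\eta)=\emptyset$.*

*Proof.* (a) Near infinity, $O$ consists of the interiors of the strips with the fixed rays removed. In each quotient annulus these rays project to disjoint essential Jordan curves. Hence, if $z\in O$ is close to $\infty$, then $z$ and $f(z)$ lie in the same component of $O$.

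Suppose $\psi(\theta_n,y_n)\to\infty$ with $\theta_n\to\theta$. We may assume that no $\theta_n$ is eventually fixed. Then the itineraries of $\theta_n$ begin with arbitrarily long constant blocks. So $d\theta_n-\theta_n\to0$, and $\theta$ is fixed.

If $\theta\notin\Theta$, it follows that $X(\theta)$ contains neither $\infty$ nor a pole. Thus it lies in $O$, and hence in $O(\theta)$.

(b) Let $z\in X(\theta)\cap X(\eta)$, and let $\psi(\eta_n,y_n)\to z$ with $\eta_n\to\eta$. By (a), $f^k(z)\in O(d^k\theta)$ for all $k$. So the itineraries of $\eta_n$ agree with that of $\theta$ for arbitrarily long, which gives $\eta=\theta$.

(c) The fixed rays and $U_0$ cut the plane into $d-1$ simply connected domains. Let $W$ be the one containing $R(\eta)\setminus U_0$, and let $(\alpha,\beta)\ni\eta$ be its arc of angles.

Call a gap *admissible* if some ray with angle in $(\alpha,\beta)$ lands and can be continued to infinity by a curve which misses $U$ and ends in this gap. There is at most one admissible gap. Otherwise, we would have two such cross-cuts of $W$ with the far part of a strip between them. The points of $U$ in this far part would have angles between those of the two rays, contrary to (a).

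Let $\alpha_1$ be the first point of $\Theta$ in $(\alpha,\beta)$, and put $\alpha_n=\alpha+(\alpha_1-\alpha)d^{1-n}$. The ray $R(\alpha_1)$ lands at a pole $q_1$. By (a) and induction, $R(\alpha_n)$ lands at a point $q_n\in\mathbb C$, with $f(q_{n+1})=q_n$. These points are distinct, since $q_n$ reaches $\infty$ in exactly $n$ steps. The arc $c_{q_1}$ shows that $E_i$, where $i=i(q_1)$, is the admissible gap.

We claim that every $q_n$ is accessible from $H_i$. Suppose this holds for $q_n$. Join $q_n$ to infinity by a curve in $H_i$ ending in $E_i$, and lift this curve under $f$, starting at $q_{n+1}$. Apart from its initial point, the lift misses $K$. If it lies in a hole, then the gap of this hole is admissible, so the hole is $H_i$ and we are done.

Otherwise, the lift stays in $\widehat K$. Since $f\to\infty$ at infinity in $\widehat K$, the whole curve lifts. The lift cannot tend to $\infty$, because $f$ maps far interior points of strips into the interiors of strips. So it tends to a pole $p\in\widehat K$, within a lift of $E_i$. Appending $c_p$ shows that $E_{i(p)}$ is admissible, so $i(p)=i$. By Proposition 4.1, the lifted curve then lies in $H_i$. This contradiction proves the claim.

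Symmetrically, there are angles $\beta_n\uparrow\beta$ whose rays land at distinct points $q'_n$, accessible from the same hole $H_i$. For large $n$ we have $\alpha_n<\eta<\beta_n$. Close up the two rays through $U_0$ and $H_i$. The resulting Jordan curve meets the boundary of $U$ only at $q_n$ and $q_n'$, and it separates the rays near $R(\eta)$ from those near $R(\theta)$. Therefore $X(\theta)\cap X(\eta)\subset\{q_n,q_n'\}$ for all large $n$, and the intersection is empty. ∎

## 6. Proof of Theorem B

Shrinking $V$ slightly, we may assume that its boundary is analytic. Choose analytic Jordan domains $V_j'\Subset V_j$ whose union contains all the sets $X_k=f^k(X)$. Let $\lambda$ be the continuous function equal to $1$ on $\bigcup V_j'$, equal to $0$ outside $V$, and harmonic in between. For $0\le t<1$, the sets $V_j\cap\{\lambda>t\}$ are Jordan domains.

By Lemma 2.1, it suffices to prove the following.

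$(\ast)$ *There are $C>0$ and arbitrarily long chains $T_0,\dots,T_b$ in $V$ with $X\subset T_0$ and $\operatorname{cap}(X,T_0)\le C$.*

All the pullback domains below are simply connected by the maximum principle.

### 6.1. Return words

A *return word* of $w$ is a subword of $\omega$ which begins and ends with $w$ and contains exactly two occurrences of $w$. Let $w$ occur infinitely often in $\omega$.

Suppose first that $w$ has arbitrarily long return words. Let $b$ be the end of the first occurrence of one of them, say $w'$. Pull back $V_{\omega_b}$ within $V$ along $X_0,\dots,X_b$. By (2.2), applied to the suffixes $w'$ and $w$, the chain has multiplicity at most $|w|+1$. The function $\lambda$ is a cut-off for every step, and $\operatorname{cap}(X_b,V_{\omega_b})\le\mathcal E(\lambda)$. Lemma 2.2 now gives $(\ast)$.

We may therefore assume that each such $w$ has finitely many return words. One of those occurring infinitely often is longer than $\frac32|w|$. Otherwise, consecutive late occurrences of $w$ would be shifted by at most $|w|/2$. Each shift is a period of $w$, so the overlap is at least as long as the least period of $w$. A tail of $\omega$ would then have this period, contrary to the hypothesis.

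Start with a letter $w_0$ occurring infinitely often. Let $w_{j+1}$ be a return word of $w_j$ which occurs infinitely often and has $|w_{j+1}|>\frac32|w_j|$. Put $v_n=w_{2n}$. Then $v_{n+1}$ begins and ends with $v_n$, and $|v_{n+1}|\ge2|v_n|$.

Let $e_n(a)$ be the last index of the first occurrence of $v_n$ in $\omega_a\omega_{a+1}\cdots$. Since $|v_{n+1}|\ge2|v_n|$,
$$\text{the final copy of }v_n\text{ in }\omega[a,e_{n+1}(a)]\text{ begins after }e_n(a).\tag{6.1}$$
Let $\ell(a,b)$ be the largest $n$ such that $v_n$ occurs in $\omega[a,b]$, and $0$ if there is none.

### 6.2. Truncated pieces

Fix a large integer $L$. All constants below are independent of $L$.

For $a\le b$ with $\ell(a,b)<L$, define $T[a,b]$ by downward induction on $a$. Put $T[b,b]=V_{\omega_b}$, and let $T[a,b]$ be the component containing $X_a$ of
$$V_{\omega_a}\cap\{L\lambda>\ell(a,b)\}\cap f^{-1}(T[a+1,b]).$$
These domains decrease as $b$ increases. For $0\le j<L$, put $\chi^j=\min\{1,(L\lambda-j)_+\}$. Then $\mathcal E(\chi^j)=L\mathcal E(\lambda)$.

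**Lemma 6.1.** *Let $j\le n<L$, $b=e_n(a)$ and $a'=b-|v_j|+1$, so that $b=e_j(a')$. The chain $T[k,b]$, $a\le k\le a'$, has multiplicity at most $2(n-j)+1$. It has cut-offs $\chi^{\ell(k,b)}$, of cost at most $(n-j+1)L\mathcal E(\lambda)$. If $b^*\ge b$ and $n<\ell(a',b^*)\le\ell(a,b^*)<L$, then $\chi^{\ell(k,b)}=1$ on $T[k,b^*]$ for all these $k$.*

*Proof.* By (2.2), the terms with $|\omega[k,b]|\ge|v_n|$ are pairwise disjoint. For each $i$ with $2j\le i<2n$, so are the terms with $|w_i|\le|\omega[k,b]|<|w_{i+1}|$, because $w_i$ then occurs only once in $\omega[k,b]$. This bounds the multiplicity.

The cut-off property follows from the definition of $T[k,b]$. The bound on the cost holds because $j\le\ell(k,b)\le n$. Finally, $L\lambda>n+1$ on $T[k,b^*]$. ∎

For $n+3<L$, put
$$\kappa_n=\sup_{a\ge0}\operatorname{cap}\big(T[a,e_{n+3}(a)],\,T[a,e_n(a)]\big).$$
Let $b=e_n(a)$ and $b^*=e_{n+3}(a)$. By (6.1), $\ell(b,b^*)\ge n+2$, so $\operatorname{cap}(T[b,b^*],T[b,b])\le\mathcal E(\chi^0)$. Lemma 6.1 with $j=0$ and Lemma 2.2 give
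$$\kappa_n\le C(n)L.\tag{6.2}$$

### 6.3. The inductive estimate

**Lemma 6.2.** *There are constants $M$ and $C_2$ such that for $3M\le n<L-3$,*
$$\kappa_n\le\tfrac12\kappa+C_2L,\qquad\text{where }\kappa=\max_{n-3M\le j<n}\kappa_j .$$

*Proof.* Fix $a$. For an integer $M\ge1$ to be chosen, put
$$b=e_n(a),\qquad a'=b-|v_{n-3M}|+1,$$
$$b'=e_{n+1}(a),\qquad a''=b'-|v_{n-1}|+1,\qquad b''=e_{n+2}(a'').$$
By (6.1),
$$a'\le b<a''\le b'<b''\le e_{n+3}(a),\qquad e_n(a')\le b'.$$
Set $\Delta'=T[a',b]$, $B'=T[a',b']$ and $B=\overline{T[a',b'']}$. We estimate the quantities in the Covering Lemma.

*The collar.* Since $b'=e_{n-1}(a'')$, we have $\operatorname{cap}(T[a'',b''],T[a'',b'])\le\kappa$. By Lemma 6.1, the chain $T[k,b']$, $a\le k\le a''$, has multiplicity at most $5$ and cost at most $3L\mathcal E(\lambda)$. Its cut-offs equal $1$ on $T[k,b'']$, because $\ell(a'',b'')\ge n+2$. Lemma 2.2, applied from $a'$ to $a''$, gives
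$$\operatorname{cap}(B,B')\le C_1(\kappa+L),$$
where $C_1\ge1$ does not depend on $M$ or $n$.

*The outer annulus.* We have $b=e_{n-3M}(a')$ and $b''\ge e_n(a')$. Apply (2.1) to the domains $T[a',e_j(a')]$ with $j=n-3M,\,n-3M+3,\dots,n$. This gives
$$\operatorname{cap}(B,\Delta')\le\kappa/M.$$

*The degrees.* Apply Lemma 2.3 to the chain $T[k,b]$, $a\le k\le a'$, whose multiplicity is at most $6M+1$. We obtain a proper map $F\colon\Delta\to\Delta'$ extending $f^{a'-a}|_{T[a,b]}$. Its degree is at most $D_M=D^{(6M+1)|S|}$. Let $A\subset A'$ be the components of $F^{-1}(B)$ and $F^{-1}(B')$ containing $T[a,b'']$.

The successive images of $A'$ are discs, each mapped properly onto the next. Suppose the step arriving at time $k$ is branched. Its critical value is a point of $S\cap T[k,b]$. On the orbit of this point the extended maps agree with $f$, so it is mapped into $B'$ at time $a'$. Its itinerary therefore begins with $\omega[k,b']$.

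By the proof of Lemma 6.1, the words $\omega[k,b']$, $a\le k\le a''$, split into five families, in each of which no word is a prefix of another. So each point of $S$ accounts for at most five values of $k$. Hence $\deg F|_{A'}\le d_0:=D^{5|S|}$, independently of $M$.

*Conclusion.* Put $\eta=1/(2C_1)$ and choose $M\ge4d_0^2/\eta$. The Covering Lemma gives
$$\operatorname{cap}(A,\Delta)\le\max\{C(\eta,D_M),\ \tfrac12(\kappa+L)\}.$$
By Lemma 6.1, the set $T[a,b'']$ is protected in the chain $T[k,b]$, $a\le k\le a'$, whose cost is at most $(3M+1)L\mathcal E(\lambda)$. Lemma 2.3 now yields
$$\operatorname{cap}(T[a,b''],T[a,b])\le\tfrac12\kappa+C_2L .$$
Since $T[a,e_{n+3}(a)]\subset T[a,b'']$, the lemma follows. ∎

By (6.2), Lemma 6.2 and induction, $\kappa_n\le C_3L$ for all $n<L-3$, where $C_3$ is independent of $n$ and $L$.

Take $L=6m+1$, and apply (2.1) to the domains $T[0,e_n(0)]$ with $n=3m,\,3m+3,\dots,6m$. We get
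$$\operatorname{cap}\big(X,T[0,e_{3m}(0)]\big)\le C_3L/m\le7C_3.$$
As $e_{3m}(0)\to\infty$ with $m$, this proves $(\ast)$ and Theorem B. ∎

## 7. Local connectivity of boundaries of basins: proof of Theorem A

We return to the notation of Section 5, and show that every impression is a point.

### 7.1. Chains in $O$

**Lemma 7.1.** *The map $f$ is finitely sheeted on $O$. Moreover, there is a function $\chi$, equal to $1$ on $K$, which is a cut-off for every step in which $T_k$ is a component of $O\cap f^{-1}(T_{k+1})$.*

*Proof.* The boundary of $N$ is piecewise analytic, and its far parts are mapped into $\partial N$. So $f(\partial N)$ lies in a finite connected graph in $\widehat{\mathbb C}$. We choose its vertex set $S$ to contain $\infty$ and the critical values of $f|_{\overline N}$.

Over each face, $f|_N$ is proper and unbranched, so it consists of finitely many sheets. Across each edge, some of the sheets on one side are glued bijectively to sheets on the other. Add abstract sheets until every face has the same number $D$ of them, and extend each partial bijection to a bijection. This embeds $N\setminus f^{-1}(S)$ in a $D$-sheeted covering of $\widehat{\mathbb C}\setminus S$, which proves the first claim.

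Now consider the points $z\in\partial O$ with $f(z)\in O$. They cannot lie in $U_0$, on the rays, or on the far sides of the strips, by invariance. Nor can they lie on the initial part of an arc $c_p$ with $p\in K$, since this part is mapped into a gap or to $\infty$. So they lie in a compact set $Z$ disjoint from $K$.

Take a Lipschitz function $\chi\colon\mathbb C\to[0,1]$ which vanishes on $Z$ and equals $1$ outside a bounded neighbourhood of $Z$ missing $K$. Since $f\to\infty$ at infinity in $N$, it has the cut-off property. ∎

**Lemma 7.2.** *Let $Y_n$ be continua meeting $\partial U$. Suppose that $Y_n$ lies in the first term $T^n$ of a chain in $O$ of length at least $n$, and that $\operatorname{cap}(Y_n,T^n)$ is bounded. Then the spherical diameters of $Y_n$ tend to zero.*

*Proof.* Otherwise, by Lemma 2.1, infinitely many $T^n$ contain a common spherical disc centred on the boundary of $U$. The forward images of this disc never meet $U_0$. This is impossible, since the disc meets $U$. ∎

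### 7.2. Periodic angles

**Lemma 7.3.** *If $\theta$ is eventually periodic, then $X(\theta)$ is a point. Furthermore,*
$$\sup_{\eta\notin\Theta}\operatorname{cap}(X(\eta),O(\eta))<\infty.\tag{7.1}$$

*Proof.* A continuum mapped by $f$ to a point is a point. So we may assume that $\theta$ is periodic, of period $m$. Its ray lands: if $\theta$ is not fixed, its limit set is a connected set of fixed points of $f^m$.

Let $\theta_n$ be the $n$-th preimage of $\theta$ in its cycle, and put $Y=\bigcup_nX(\theta_n)$. Choose a small $\varepsilon>0$ such that the arcs $(\theta_n,\theta_n+\varepsilon]$ avoid $\Theta$ and the cycle. Define
$$I_n=[\theta_n+\varepsilon d^{-n-2m},\ \theta_n+\varepsilon d^{-n}],\qquad B_n=\overline{\psi(I_n\times(0,\varepsilon d^{-n}])}.$$
By Proposition 5.1, the $B_n$ are continua in $K\cap O$, and $B_0\cap Y=\emptyset$. They satisfy $f(B_{n+1})\subset B_n$, and they accumulate only on $Y$.

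The union of $\widehat{\mathbb C}\setminus O$, $Y$ and the rays $R(\theta_n)$ is a continuum missing $B_0$. Hence there is a Jordan domain $T^0\supset B_0$ with $\overline{T^0}\subset O\setminus Y$. Let $F$ be the union of $\overline{T^0}$ and a ray segment joining it to $U_0$. The components of $O\setminus F$ are simply connected.

Since $F$ is compact and misses $Y$, there are $n_0\ge1$ and a Lipschitz function $0\le\chi'\le\chi$ of finite energy which vanishes on $F$ and equals $1$ on all $B_n$ with $n\ge n_0$. For $n\ge1$, let $T^n$ be the component containing $B_n$ of
$$O\cap f^{-1}(T^{n-1})\quad\text{if }n<n_0,\qquad (O\setminus F)\cap f^{-1}(T^{n-1})\quad\text{if }n\ge n_0.$$
If $j\ge n_0$, then $f^n(T^n\cap T^{n+j})\subset T^0\cap T^j=\emptyset$. So the chains $T^n,\dots,T^0$ have multiplicity at most $n_0$, with cut-offs $\chi$ and $\chi'$. By Lemma 2.2,
$$\sup_n\operatorname{cap}(B_n,T^n)<\infty.\tag{7.2}$$
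By Lemma 7.2, the spherical diameters of $B_n$ tend to zero.

The sets
$$Q_n=\psi\big([\theta_n,\theta_n+\varepsilon d^{-n}]\times[\varepsilon d^{-n-m},\varepsilon d^{-n}]\big)$$
have bounded hyperbolic diameters in $U$, by the Schwarz lemma. So their spherical diameters tend to zero as well. The connected sets $B_{mn}\cup Q_{mn}$ meet $R(\theta)$, and together they cover $\psi([\theta,\theta+\varepsilon]\times(0,\varepsilon])$. The same construction works on the other side of $\theta$. It follows that $X(\theta)$ is the landing point of $R(\theta)$.

It remains to prove (7.1). For $\eta$ in a punctured neighbourhood of a fixed angle, $X(\eta)$ lies in one of the corresponding sets $B_n$, and (7.2) applies. For $\eta$ near another point of $\Theta$, pull this bound back once, using Lemmas 2.2 and 7.1. The impressions of the remaining angles lie in a compact subset of $O$, by Proposition 5.1(a). ∎

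### 7.3. The remaining angles

Let $\theta$ not be eventually periodic. Its itinerary $\omega$ with respect to the arcs of $\mathbb T\setminus\Theta$ is then not eventually periodic either.

*Case 1: the orbit of $\theta$ accumulates at a fixed angle.* Then $\omega$ contains arbitrarily long runs of some symbol $s$, and each run is finite. Given $n$, let $b$ be the end of the first occurrence of a word $s^ns'$ with $s'\ne s$. Pull back $T_b=O(d^b\theta)$ within $O$ along the impressions $X(d^k\theta)$, $0\le k\le b$.

By (2.2), applied to the suffixes $s^ns'$ and $s'$, this chain has multiplicity at most two. Lemmas 2.2 and 7.1, together with (7.1), bound $\operatorname{cap}(X(\theta),T_0)$ independently of $n$. By Lemma 7.2, $X(\theta)$ is a point.

*Case 2: the closure $\Omega$ of the orbit contains no fixed angle.* Then $\Omega\cap\Theta=\emptyset$, so $\bigcup_{\eta\in\Omega}X(\eta)$ is a compact subset of $O$. In each of the finitely many components of $O$ that it meets, enclose it in a relatively compact Jordan domain.

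If $X(\theta)$ were non-degenerate, Theorem B would give a neighbourhood of $X(\theta)$ whose forward images stay in $O$. This neighbourhood meets $U$, whose points all enter $U_0$. Hence $X(\theta)$ is a point.

### 7.4. Conclusion

All impressions are points, so $\psi$ extends continuously to $\mathbb T\times[0,1]$. The boundary of $U$ in $\widehat{\mathbb C}$ is the image of $\mathbb T\times\{0\}$, and is therefore locally connected. This proves (a).

By Proposition 5.1(b), a boundary point which is never mapped to $\infty$ is the image of exactly one angle. Its complement in the boundary is connected, which proves (b).

If $d\ge3$, two fixed rays extend through $U_0$ to a Jordan curve. It meets the boundary only at $\infty$, and has boundary points on both sides. So $\infty$ is a cut point, and the boundary is not a Jordan curve.

Let $d=2$, and suppose that distinct angles $\theta,\eta$ have the same landing point. By Proposition 5.1(a) and (b), both are eventually mapped to the unique fixed angle $0$. At the last time that their orbits differ, they differ by $1/2$. At that time they either form the pair $\{0,1/2\}$, whose rays land at $\infty$ and at a pole, or they lie in different arcs of $\mathbb T\setminus\Theta$, so that their rays land in different components of $O$. Both cases are impossible. The boundary map is therefore injective, which proves (c). ∎

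## 8. Tame Newton maps: proof of Theorem C

Let $U$ be an immediate root basin of $f=N_g$.

(a) Suppose first that $q$ is constant. Then $\infty$ is a repelling fixed point, and there is a second root. Its immediate basin contains a fixed ray tending to $\infty$, as in Lemma 3.3. In the quotient torus at $\infty$, this ray projects to a Jordan curve whose complement is an annulus.

As in Lemma 3.1, the projections of the parts of $\overline U$ near $\infty$ decrease to a compact subset of this annulus. A closed round subannulus containing this set in its interior lifts to the required strip.

If $q$ is not constant, then $\infty$ is a parabolic fixed point of multiplier one. The set $\overline U$ misses the attracting petals. By the flower theorem [Mi, §10], its part near $\infty$ lies in the repelling petals and projects to a relatively compact subset of each repelling cylinder. Half-strips in the repelling Fatou coordinates then satisfy Definition 1.1.

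(b) We have $f(z+2\pi)=f(z)+2\pi$, and
$$f(z)=z\mp\frac in+O(e^{-|\operatorname{Im}z|})\quad\text{as }\operatorname{Im}z\to\pm\infty,$$
locally uniformly in the coefficients. So on two far half-planes $f$ has repelling Fatou coordinates of the form $\mp inz+O(1)$. It therefore suffices to show that $\operatorname{Re}z$ is bounded on $U$.

For $g=\sum a_k\sin kz$, the restriction of $f$ to the imaginary axis is the Newton map of $\sum a_k\sinh ky$. This function is odd, increasing, and convex for $y>0$. Hence the whole axis lies in the immediate basin of $0$.

After a small perturbation, a neighbourhood of a long segment of the axis still lies in the immediate basin of the root near $0$. Pulling back the two ends of the segment in the half-planes, we obtain a curve in this basin which runs from $-i\infty$ to $+i\infty$ with bounded real part. Its translates by $2\pi\mathbb Z$ lie in pairwise distinct basins. Thus $U$ lies between two of these translates, and $\operatorname{Re}z$ is bounded on $U$. ∎
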